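\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hL}{\widehat{\Lambda}}

\numberwithin{equation}{section}

\title[Quotient sheaves of smooth group schemes]
{Quotient sheaves of smooth group schemes need not be schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a smooth group scheme and $H$ a flat closed subgroup. M.~Raynaud asked whether the quotient
sheaf $G/H$ is a scheme when the base has characteristic zero, or when $H$ has connected fibres.
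We answer both questions in the negative: over every Noetherian ring of dimension at least $2$ there is a
counterexample with $G$ unipotent and $H \simeq \Ga$. On the other hand, we prove that $G/H$ is a scheme over
any base of characteristic zero if $G$ is affine and $H$ is normal. This last statement fails in every positive
characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the existence of quotients of group schemes over a base which is not a field.
Unless we say otherwise, $S$ is a scheme, $G$ is a smooth $S$-group scheme of finite presentation,
and $H$ is a closed subgroup scheme of $G$ which is flat and of finite presentation over $S$.

We begin with what is known. The \emph{quotient sheaf} $G/H$ is the fppf sheaf associated with
$T \mapsto G(T)/H(T)$. In the chain
\begin{equation*}
\mbox{(schemes)} \subset \mbox{(algebraic spaces)} \subset \mbox{(fppf sheaves)}
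\end{equation*}
it always belongs to the middle class, by a theorem of Artin \cite{artin}. Anantharaman \cite{an} proved that it is a scheme
if $S$ is locally Noetherian of dimension at most $1$. Raynaud \cite{ray}, X 13, found a quotient which is not a scheme.
In his example $S$ is the affine plane in characteristic $2$, $G = \Ga^2$, and $H$ is \'etale.
He then asked whether positive characteristic and disconnected fibres are the only sources of trouble;
see \cite{ray}, XV 6, and the account in the introduction of \cite{br}.

\begin{itemize}
\item[(Q1)]
Is $G/H$ a scheme if all residue fields of $S$ have characteristic zero?
\item[(Q2)]
Is $G/H$ a scheme if $H$ has connected fibres?
\end{itemize}

Since the group in Raynaud's example is commutative, it is natural to add a third question.

\begin{itemize}
\item[(Q3)]
What are the answers to (Q1) and (Q2) for normal subgroups of affine groups?
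\end{itemize}

We settle all three. The main theorem answers (Q1) and (Q2) negatively, even when the two hypotheses are imposed together
and the base is regular.

\begin{theorem}\label{mainthm}
Let $R$ be a Noetherian ring of dimension at least $2$. Then there exist a smooth affine $R$-group scheme $G$ with connected
unipotent fibres, and a closed subgroup $H \simeq \mathbb{G}_{a,R}$, such that $G/H$ is not a scheme.

One can take $G$ of relative dimension $4$ if $6$ is invertible in $R$, and one can take $G = \Ga^3$ if $R$ is an
$\mathbb{F}_p$-algebra.
\end{theorem}

Thus the Noetherian rings over which all quotients $G/H$ are schemes are exactly those covered by Anantharaman's theorem;
see Corollary \ref{cor-dim}. It also follows that over $\QQ[x,y]$ there is a closed subgroup $\Ga \subset SL_4$ whose quotient is
not a scheme, and which is not the stabilizer of a section of any $SL_4$-scheme; see Corollary \ref{cor-stab}.

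The last assertion of Theorem \ref{mainthm} is one half of the answer to (Q3). The other half is positive.

\begin{theorem}\label{normalthm}
Let $S$ be any $\QQ$-scheme. Suppose that $G$ is affine over $S$ and that $H$ is normal in $G$. Then $G/H$ is a scheme.
It is quasi-affine over $S$ if $S$ is locally Noetherian and normal.
\end{theorem}

No connectedness is assumed here. In fact we prove that a smooth separated group algebraic space of finite type over a normal
Noetherian $\QQ$-scheme is quasi-affine as soon as its generic fibres are affine; see Theorem \ref{groupspace}.
Raynaud \cite{ray}, Chapter VII, obtained quasi-affineness for groups with connected fibres which are already known to be schemes.
We do not treat normal subgroups of non-affine groups in characteristic zero.

Two statements in the literature go beyond Anantharaman's theorem in the positive direction. Pappas and Zhu \cite{pz}, Corollary 11.5,
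assert that $G/H$ is quasi-projective if $G$ and $H$ are smooth and affine with connected fibres over an excellent regular ring
of dimension $2$. The preprint of Battiston and Romagny \cite{br}, Theorem C, announces an extension to arbitrary bases.
Theorem \ref{mainthm}, applied to $R = \QQ[x,y]$, contradicts both statements; see Remark \ref{rem-pz}.
The closest earlier examples in characteristic zero that we know of concern $\Ga$-actions on $\mathbb{A}^5$. Winkelmann \cite{win}
found one with a quasi-affine, non-affine quotient, and Deveney and Finston \cite{df} found a proper one which is not locally
trivial. The difficulty in (Q1) is that the action has to be the translation action of a subgroup.

Masuoka and Zubkov \cite{mz} proved that quotients of algebraic supergroups over a field are
superschemes. They turn representability into a question about the invariants of $H$-stable affine open subsets of $G$,
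by means of a Galois criterion going back to Oberst \cite{ober}. They then answer that question by climbing the powers of a
nilpotent ideal. For Theorem \ref{mainthm} the easy direction of this criterion serves as an obstruction. We construct $H$ so that all invariants
are constant on a certain line which is not contained in $H$, and the Galois condition then fails on every stable affine
neighbourhood of the unit. For Theorem \ref{normalthm} we work with an ideal which is not nilpotent, namely the ideal
defining the unipotent locus. Modulo each power of this ideal the universal point of the group has a logarithm.
The Cayley--Hamilton theorem lets us pass to the limit by a flat base change, and this produces the missing invariants.

Section \ref{sec-quot} collects the results on quotients that we use. Section \ref{sec-inv} gives an obstruction to representability
over two-dimensional rings, and Section \ref{sec-plane} constructs the one-parameter subgroups to which it applies.
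Theorem \ref{mainthm} is proved in Section \ref{sec-main}, and Theorem \ref{normalthm} in Section \ref{sec-normal}.
The facts on logarithms needed there involve no quotients, and are proved separately in Section \ref{sec-log}.

\section{Quotient sheaves}\label{sec-quot}

Set $X = G/H$, and let $\pi : G \to X$ be the quotient morphism. By \cite{artin}, Corollary 6.3, $X$ is an algebraic space of finite
presentation over $S$. The morphism $\pi$ is an $H$-torsor, $X$ is smooth over $S$, and the formation of $X$ commutes with base change.
Moreover $X$ is separated over $S$. Indeed, the pull-back of its diagonal to $G \times_S G$ is the inverse image of the closed subscheme $H$
under $(g,g') \mapsto g^{-1}g'$.

When $S = \Spec R$ and $G$ is affine, we write $R[G]$ for its coordinate ring. An open subset $V \subseteq G$ is \emph{$H$-stable} if
its inverse images under the multiplication and the projection $G \times_S H \to G$ coincide. The next proposition is the easy direction of
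the affineness criterion of \cite{ober}, Satz A, and \cite{mz}, Theorem 7.1, over a ring.

\begin{prop}\label{galois}
Suppose that $S = \Spec R$, that $G$ is affine, and that $G/H$ is a scheme. Then every point of $G$ has an $H$-stable affine open
neighbourhood $V = \Spec B$ such that, with $C = B^H$, the canonical map
\begin{equation*}
B \otimes_C B \to B \otimes_R R[H]
\end{equation*}
is bijective. In particular, if $T$ is an $R$-algebra and $\gamma, \gamma' \in V(T)$ agree on $C$, then $\gamma^{-1}\gamma' \in H(T)$.
\end{prop}

\begin{proof}
Let $W$ be an affine open subscheme of $G/H$, and set $V = \pi^{-1}(W)$. This is a torsor over $W$ under the affine group $H$, so it is affine.
By descent $W = \Spec C$, and the displayed map corresponds to the isomorphism $V \times_S H \simeq V \times_W V$.
\end{proof}

We will use the following known results.

\begin{theorem}\label{dimone}
Let $S$ be locally Noetherian of dimension at most $1$.

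1. (\cite{an}, Th\'eor\`eme 4.C) The quotient of an $S$-group scheme of finite type by a flat closed subgroup is a scheme.

2. (\cite{an}, Th\'eor\`eme 4.B) A separated group algebraic space of finite type over $S$ is a scheme.

3. (\cite{an}, Proposition 2.3.1; \cite{sga3}, VI$_B$, 13.2) If $S$ is the spectrum of a discrete valuation ring, then a flat separated $S$-group scheme
of finite type with affine generic fibre is affine, and is a closed subgroup of some $GL_{n,S}$.
\end{theorem}

\begin{theorem}\label{spaces}
1. (\cite{kn}, II, 6.15 and 6.16) A separated quasi-finite morphism of finite type from an algebraic space $X$ to a scheme is quasi-affine.
In particular, $X$ is a scheme.

2. (\cite{gross}, Theorem B; see also \cite{kol}, Corollary 48) Let $Y \to X$ be a finite surjective morphism of quasi-compact, quasi-separated algebraic spaces.
If every finite set of points of $Y$ lies in an affine open subset, then the same is true of $X$. In particular, $X$ is a scheme if $Y$ is a quasi-affine scheme.
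\end{theorem}

\section{Invariants over two-dimensional rings}\label{sec-inv}

In this section $R$ is a normal Noetherian local domain of dimension $2$, with residue field $k$ and field of fractions $K$, and $x, y$ is a system of
parameters of $R$. No prime of height one contains both $x$ and $y$. Hence normality gives
\begin{equation}\label{hartogs}
R[1/x] \cap R[1/y] = R.
\end{equation}
Since $R$ is Cohen--Macaulay, $x,y$ is a regular sequence, and so $R[x/y] \simeq R[\lambda]/(y\lambda - x)$. Therefore we have an $R$-algebra map
\begin{equation}\label{reduction}
R[x/y] \to k[\lambda], \quad x/y \mapsto \lambda,
\end{equation}
onto the polynomial ring in one variable.

Let $G$ be an $R$-group scheme whose coordinate ring $P = R[G]$ is a polynomial ring over $R$ in finitely many variables.
Let $h : \mathbb{G}_{a,R} \to G$ be a homomorphism which is a closed immersion, and let $H$ be its image.
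We denote by $e_0 \in G(k)$ the unit of the closed fibre.

\begin{lemma}\label{principal}
Every $H$-stable affine open neighbourhood $V$ of $e_0$ in $G$ is of the form $\Spec P[1/f]$ with $f \in P^H$.
\end{lemma}

\begin{proof}
We may assume $V \neq G$. Since $V$ is affine, its complement has pure codimension one; see \cite{ega}, 21.12.7. Hence the radical ideal
$\mathfrak{d} \subset P$ of the complement is divisorial. The map $\mathrm{Cl}(R) \to \mathrm{Cl}(P)$ of divisor class groups is bijective
by \cite{fos}, Theorem 8.1, so that $\mathfrak{d} \simeq M \otimes_R P$ for a divisorial ideal $M$ of $R$. As $e_0 \in V$, the fibre of $\mathfrak{d}$ at $e_0$
is one-dimensional. This fibre is $M \otimes_R k$. By Nakayama's Lemma $M$ is principal, whence $\mathfrak{d} = fP$ for some $f$.

The automorphism $(g,t) \mapsto (g h(t), t)$ of $G \times \Ga = \Spec P[t]$ preserves $V \times \Ga$, and therefore preserves the radical ideal $fP[t]$.
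Thus $f(g h(t)) = c f(g)$ for a unit $c$ of $P[t]$. Such a unit lies in $R$, and setting $t = 0$ shows $c = 1$.
\end{proof}

\begin{prop}\label{obstruction}
Suppose that there are points
\begin{equation*}
g_1 \in G(R[1/x]), \quad g_2 \in G(R[x/y])
\end{equation*}
with the following properties, where $\gamma \in G(k[\lambda])$ is the image of $g_2$ under \eqref{reduction}:
\begin{itemize}
\item[(a)]
$g_1^{-1} g_2 \in H(K)$;
\item[(b)]
$\gamma(0) = e_0$, and $\gamma \notin H(k[\lambda])$.
\end{itemize}
Then $G/H$ is not a scheme.
\end{prop}

\begin{proof}
Let $\varphi \in P^H$. By (a) we have $\varphi(g_1) = \varphi(g_2)$ in $K$. The left-hand side lies in $R[1/x]$, and the right-hand side in
$R[x/y] \subseteq R[1/y]$. By \eqref{hartogs}, $\varphi(g_2) \in R$. Hence $\varphi(\gamma) \in k[\lambda]$ is a constant, that is,
\begin{equation}\label{constant}
\varphi(\gamma) = \varphi(e_0) \quad \mbox{for all } \varphi \in P^H.
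\end{equation}

Assume that $G/H$ is a scheme, and choose a neighbourhood $V = \Spec B$ of $e_0$ as in Proposition \ref{galois}. By Lemma \ref{principal},
$B = P[1/f]$ with $f \in P^H$, so that $B^H = P^H[1/f]$. By \eqref{constant}, $f(\gamma) = f(e_0)$ is a non-zero constant, whence $\gamma \in V(k[\lambda])$.
Again by \eqref{constant}, $\gamma$ agrees on $B^H$ with the unit of $G(k[\lambda])$. Proposition \ref{galois} gives $\gamma \in H(k[\lambda])$,
which contradicts (b).
\end{proof}

Geometrically, $g_1$ and $g_2$ glue to a section of $G/H$ over the punctured spectrum of $R$. This section has a limit at the closed point
along every direction but one, and the limit depends on the direction.

\section{Triangular automorphisms of the plane}\label{sec-plane}

Fix $d \geq 2$. For a ring $T$, let $U_d(T)$ be the group of those automorphisms of the plane over $T$ which have the form
\begin{equation*}
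[b, a] : (u, w) \mapsto (u + b,\ w + a(u)),
\end{equation*}
where $b \in T$ and $a = a_0 + a_1 u + \dots + a_d u^d \in T[u]$. The product is
\begin{equation}\label{product}
[b, a]\,[b', a'] = [\,b + b',\ a(u + b') + a'(u)\,].
\end{equation}
Thus $U_d$ is a group scheme over $\ZZ$ with coordinate ring $\ZZ[b, a_0, \dots, a_d]$. It is an extension of $\Ga$ by $\Ga^{d+1}$, so it is smooth with connected
unipotent fibres. Its action on the span of the functions $1, u, \dots, u^d, w$ embeds it as a closed subgroup of $SL_{d+2}$.

Let $q \in \ZZ[s]$ be a polynomial of degree $d+1$ such that
\begin{equation}\label{hermite}
q(0) = q(1) = 0, \quad q'(0) = q'(1) = 1.
\end{equation}
These conditions imply
\begin{equation}\label{defr}
q(1+s) - q(s) = s^2 r(s) \quad \mbox{with } r \in \ZZ[s],\ \deg r \leq d-2.
\end{equation}
Let $x, y$ be indeterminates, and set
\begin{equation*}
Q(u) = \frac{q(xu)}{x} \in \ZZ[x][u], \qquad
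h_q(t) = \Big[\, yt,\ \frac{Q(u + yt) - Q(u)}{y} \,\Big].
\end{equation*}
The second entry of $h_q(t)$ lies in $\ZZ[x,y,t][u]$, and has degree at most $d$ in $u$.

\begin{lemma}\label{flow}
1. $h_q : \Ga \to U_d$ is a homomorphism of group schemes over $\ZZ[x,y]$.

2. Modulo $(x,y)$ we have $h_q(t) = [0, t]$.

3. In $U_d(\ZZ[x^{\pm 1}, y^{\pm 1}])$ we have
\begin{equation*}
h_q\Big(\frac{1}{xy}\Big) = \Big[\, \frac{1}{x},\ 0 \,\Big]\, \Big[\, 0,\ \frac{x}{y}\, u^2 r(xu) \,\Big].
\end{equation*}
\end{lemma}

\begin{proof}
1. By \eqref{product}, the first entry of $h_q(t) h_q(t')$ is $y(t+t')$, and the second is
\begin{equation*}
\frac{Q(u + yt' + yt) - Q(u + yt')}{y} + \frac{Q(u + yt') - Q(u)}{y}.
\end{equation*}
These are the entries of $h_q(t+t')$.

2. Modulo $y$ the second entry of $h_q(t)$ is $t\,Q'(u) = t\,q'(xu)$. This is $t$ modulo $x$, by \eqref{hermite}.

3. By \eqref{defr},
\begin{equation*}
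Q(u + 1/x) - Q(u) = \frac{q(1 + xu) - q(xu)}{x} = x u^2 r(xu).
\end{equation*}
Hence $h_q(1/xy) = [1/x,\ (x/y) u^2 r(xu)]$. It remains to note that $[b,0]\,[0,a] = [b,a]$.
\end{proof}

\section{Proof of the main theorem}\label{sec-main}

We first write down three pairs $(G, h)$. We then show that each of them gives a counterexample after a suitable base change.

\subsection{}\label{examples}
In each case $h : \Ga \to G$ is a homomorphism. We check that it is a closed immersion by expressing $t$ as a polynomial in the coordinates of $h(t)$.
We also give points $g_1$, $g_2$ such that
\begin{equation}\label{factor}
g_1^{-1} g_2 = h(1/xy).
\end{equation}

\medskip
\noindent
(I) \emph{Over $\ZZ[1/6][x,y]$.} Take $q = s(1-s)(1-2s) = s - 3s^2 + 2s^3$. It satisfies \eqref{hermite}, and $q(1+s) = s + 3s^2 + 2s^3$, so that $r = 6$.
Set $G = U_2$ and $h = h_q$. The coordinates of $h(t)$ are
\begin{equation*}
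b = yt, \quad a_0 = t(1 - 3xb + 2x^2b^2), \quad a_1 = t(-6x + 6x^2 b), \quad a_2 = 6x^2 t,
\end{equation*}
and therefore $t = a_0 - \frac{1}{2} b a_1 + \frac{1}{6} b^2 a_2$. By Lemma \ref{flow}, \eqref{factor} holds for
\begin{equation*}
g_1 = [-1/x,\ 0], \quad g_2 = [\,0,\ 6(x/y)u^2\,].
\end{equation*}

\medskip
\noindent
(II) \emph{Over $\ZZ[x,y]$.} Take $q = s - 4s^3 + 3s^4$. It satisfies \eqref{hermite}, and $q(1+s) = s + 6s^2 + 8s^3 + 3s^4$, so that $r = 6 + 12s$.
Set $G = U_3 \times \Ga$, with coordinate $z$ on the second factor, and $h(t) = (h_q(t),\, x^2 t)$. Among the coordinates of $h(t)$ are
\begin{equation*}
b = yt, \quad z = x^2 t, \quad a_0 = t - 4x^2y^2t^3 + 3x^3y^3t^4,
\end{equation*}
and therefore $t = a_0 + 4b^2 z - 3x b^3 z$. By Lemma \ref{flow}, \eqref{factor} holds for
\begin{equation*}
g_1 = \big([-1/x,\ 0],\ 0\big), \quad g_2 = \big([\,0,\ (x/y)(6u^2 + 12xu^3)\,],\ x/y\big).
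\end{equation*}

\medskip
\noindent
(III) \emph{Over $\mathbb{F}_p[x,y]$.} Let $m \geq 3$ be a power of $p$. Set $G = \Ga^3$, with coordinates $z_1, z_2, z_3$, and
\begin{equation*}
h(t) = \big(yt,\ x^2 t,\ t - (xy)^{m-1} t^m\big).
\end{equation*}
This is additive in $t$, and $t = z_3 + x^{m-3} z_1^{m-1} z_2$. Since $h(1/xy) = (1/x,\ x/y,\ 0)$, \eqref{factor} holds for
\begin{equation*}
g_1 = (-1/x,\ 0,\ 0), \quad g_2 = (0,\ x/y,\ 0).
\end{equation*}

\subsection{}\label{conclusion}
\emph{Proof of Theorem \ref{mainthm}.}
Choose a prime $\mathfrak{p} \subset R$ of height $2$, and elements $x, y \in \mathfrak{p}$ which form a system of parameters of $R_{\mathfrak{p}}$.
Let $(G,h)$ be obtained by base change to $R$ from (II); we may use (I) instead if $6$ is invertible in $R$, and (III) if $R$ is an $\mathbb{F}_p$-algebra.
Let $H$ be the image of $h$.

Divide the completion of $R_{\mathfrak{p}}$ by a minimal prime such that the quotient has dimension $2$, and let $R'$ be the normalization of this quotient.
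The normalization of a complete Noetherian local domain is finite over it, and is local. Hence $R'$ is a normal Noetherian local domain of dimension $2$,
in which $x,y$ is a system of parameters. If $G/H$ were a scheme, its base change to $R'$ would be a scheme. So we may assume $R = R'$, and we are in the
situation of Section \ref{sec-inv}.

We have $g_1 \in G(R[1/x])$ and $g_2 \in G(R[x/y])$, and condition (a) of Proposition \ref{obstruction} is \eqref{factor}.
The image $\gamma$ of $g_2$ in $G(k[\lambda])$, and the reduction of $h(t)$ to $k$, are as follows.
\begin{equation*}
\begin{array}{c|c|c}
 & \gamma & h(t) \\ \hline
\mathrm{(I)} & [0,\ 6\lambda u^2] & [0,\ t] \\
\mathrm{(II)} & ([0,\ 6\lambda u^2],\ \lambda) & ([0,\ t],\ 0) \\
\mathrm{(III)} & (0,\ \lambda,\ 0) & (0,\ 0,\ t)
\end{array}
\end{equation*}
In each case $\gamma(0) = e_0$. The coordinate $a_2$, $z$ or $z_2$, respectively, vanishes on the closed fibre of $H$ but not on $\gamma$.
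Thus condition (b) holds as well, and $G/H$ is not a scheme. \qed

\subsection{}\label{corollaries}
We record two consequences.

\begin{corollary}\label{cor-dim}
For a Noetherian ring $R$, the following are equivalent:
\begin{itemize}
\item[(1)]
$\dim R \leq 1$;
\item[(2)]
$G/H$ is a scheme for every $R$-group scheme $G$ of finite type and every flat closed subgroup $H$;
\item[(3)]
$G/H$ is a scheme for every smooth affine $R$-group scheme $G$ with connected fibres and every closed subgroup $H \simeq \mathbb{G}_{a,R}$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) $\Rightarrow$ (2) is Part 1 of Theorem \ref{dimone}, (2) $\Rightarrow$ (3) is trivial, and (3) $\Rightarrow$ (1) is Theorem \ref{mainthm}.
\end{proof}

\begin{corollary}\label{cor-stab}
Let $H \subset G$ be as in Theorem \ref{mainthm}, and let $G'$ be a smooth affine $R$-group scheme containing $G$ as a closed subgroup;
for instance, $G' = SL_4$ in case (I). Then $G'/H$ is not a scheme. Moreover, there is no action of $G'$ on an $R$-scheme $Y$ such that $H$ is the
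stabilizer of a point of $Y(R)$.
\end{corollary}

\begin{proof}
The morphism $G/H \to G'/H$ is a monomorphism. A point of $Y(R)$ with stabilizer $H$ would give a monomorphism $G/H \to Y$.
Now $G/H$ is of finite type over $R$, so an $R$-monomorphism from it to a scheme is separated, quasi-finite and of finite type.
By Part 1 of Theorem \ref{spaces}, no such monomorphism exists.
\end{proof}

\begin{rem}\label{rem-pz}
In case (I) over $\QQ[x,y]$, both groups are smooth and affine with connected fibres, and the base is excellent and regular of dimension $2$.
Hence \cite{pz}, Corollary 11.5, and \cite{br}, Theorem C, do not hold as stated. By Corollary \ref{cor-stab}, Chevalley's description of a subgroup as the
stabilizer of a point of a projective space also fails over this base. Our example does not concern the weaker assertion that a given group admits \emph{some}
linear embedding with quasi-affine quotient. That assertion is clearly true for $H \simeq \Ga$.
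\end{rem}

\section{Quotients by normal subgroups}\label{sec-normal}

Theorem \ref{normalthm} will follow from the next result.

\begin{theorem}\label{groupspace}
Let $R$ be a normal Noetherian domain containing $\QQ$, with field of fractions $K$. Let $X$ be a smooth separated group algebraic space of finite type
over $R$ such that $X_K$ is affine. Then $X$ is a quasi-affine scheme.
\end{theorem}

\subsection{}\label{logstatement}
We first state what we need about logarithms. For $n \geq 1$, set
\begin{equation*}
\Lambda = \QQ[z_1, \dots, z_n], \quad \hL = \QQ[[z_1, \dots, z_n]],
\end{equation*}
and let $\mathfrak{a}$ be the maximal ideal of $\hL$. Recall that $\hL$ is flat over $\Lambda$. Algebras over $\hL$ are not assumed to be commutative.

\begin{definition}\label{def-unip}
An element $v$ of a $\hL$-algebra is \emph{formally unipotent} if it lies in a commutative subalgebra $F$, finitely generated as a $\hL$-module,
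such that $v - 1$ is nilpotent modulo $\mathfrak{a}F$. Since $F$ is $\mathfrak{a}$-adically complete, we can then define
\begin{equation*}
\log v = \sum_{i \geq 1} \frac{(-1)^{i-1}}{i} (v-1)^i \in F.
\end{equation*}
\end{definition}

\begin{prop}\label{logprop}
1. The element $\log v$ is independent of $F$, and is a polynomial in $v$ with coefficients in $\hL$. Homomorphisms of $\hL$-algebras preserve formally
unipotent elements and commute with $\log$.

2. Let $K$ be a field of characteristic zero, and $\Gamma$ a closed subgroup of $GL_{n,K}$. Let $B$ be a commutative ring which is both a $K$-algebra and a
$\hL$-algebra. If $v \in \Gamma(B)$ is formally unipotent in $M_n(B)$, then $\log v \in \Lie(\Gamma) \otimes_K B$.
\end{prop}

The proof is given in Section \ref{sec-log}.

\subsection{}\label{functions}
Let $R$, $K$ and $X$ be as in Theorem \ref{groupspace}, and let $A$ be the ring of global functions on $X$. For every flat $R$-algebra $R'$, the ring of global functions on
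$X_{R'}$ is $A \otimes_R R'$. Since $X$ is flat, $A$ is torsion-free. We regard its localizations $A[1/\delta]$ and $A_{\mathfrak{p}} = A \otimes_R R_{\mathfrak{p}}$
as subrings of $A_K = A \otimes_R K$. By Parts 2 and 3 of Theorem \ref{dimone}, if $\mathfrak{p}$ has height one, then $X_{R_{\mathfrak{p}}} = \Spec A_{\mathfrak{p}}$,
and this is a closed subgroup of a general linear group over $R_{\mathfrak{p}}$.

\begin{lemma}\label{intersection}
Let $0 \neq \delta \in R$, and let $\mathfrak{p}_1, \dots, \mathfrak{p}_l$ be the primes of height one which contain $\delta$. Then
$A = A[1/\delta] \cap A_{\mathfrak{p}_1} \cap \dots \cap A_{\mathfrak{p}_l}$.
\end{lemma}

\begin{proof}
The corresponding equality holds for $R$ by normality. Flat base change preserves finite intersections, so it holds for the coordinate ring of every affine
scheme \'etale over $X$. The lemma follows from the sheaf property.
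\end{proof}

A representation $\rho : X_K \to GL_{n,K}$ is given by a matrix $v \in GL_n(A_K)$. The entries of $v$ need not lie in $A$, but we have the following.

\begin{lemma}\label{charpoly}
The coefficients $c_1, \dots, c_n$ of
\begin{equation*}
\det\big(T - (v - 1)\big) = T^n + c_1 T^{n-1} + \dots + c_n
\end{equation*}
lie in $A$, and vanish on the unit section.
\end{lemma}

\begin{proof}
Let $\mathfrak{p}$ be a prime of height one. Then $K^n$ is a comodule over the flat Hopf $R_{\mathfrak{p}}$-algebra $A_{\mathfrak{p}}$, and so it is the union of its subcomodules
of finite type; see \cite{serre}, 1.5. Hence it contains a stable lattice. Computing in a basis of this lattice, we see $c_i \in A_{\mathfrak{p}}$.
Now choose $\delta$ such that all $c_i$ lie in $A[1/\delta]$, and apply Lemma \ref{intersection}. The last assertion holds because $v$ specializes to $1$ on the unit section.
\end{proof}

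Let $e$ be the unit section, and set $\omega = e^*\Omega^1_{X/R}$. This is a finitely generated projective $R$-module, whose dual is $\mathfrak{g} = \Lie(X)$.
The first infinitesimal neighbourhood of $e$ is $\Spec(R \oplus \omega)$, where $\omega^2 = 0$. Restriction to it is the $R$-algebra map
\begin{equation*}
j : A \to R \oplus \omega, \quad j(f) = (e^*f,\ e^*df).
\end{equation*}

\begin{prop}\label{jets}
The image of $j$ contains $\omega$.
\end{prop}

\begin{proof}
Choose a closed embedding of $X_K$ into a general linear group. For some $\delta \neq 0$ it extends to a closed embedding of groups over $R_0 = R[1/\delta]$.
Let $R_1, \dots, R_l$ be the localizations of $R$ at the primes of height one containing $\delta$, and set $A_i = A \otimes_R R_i$. For each $0 \leq i \leq l$ we
thus have a closed embedding of groups
\begin{equation*}
\rho_i : X_{R_i} \to GL_{n_i, R_i},
\end{equation*}
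given by a matrix $v_i \in GL_{n_i}(A_i)$. Let $\rho : X_K \to GL_{n,K}$ be the direct sum of the generic fibres of the $\rho_i$. It is a closed embedding, and its matrix $v$
is block diagonal with blocks $v_0, \dots, v_l$.

Using Lemma \ref{charpoly} for $\rho$, make $A$ into a $\Lambda$-algebra by $z_i \mapsto c_i$. For a $\Lambda$-module $M$, write $M' = M \otimes_{\Lambda} \hL$; this is
an ordinary tensor product, with no completion. By Lemma \ref{intersection} and the flatness of $\hL$,
\begin{equation}\label{primeint}
A' = A'_0 \cap A'_1 \cap \dots \cap A'_l \quad \mbox{in } A'_K.
\end{equation}

By the Cayley--Hamilton theorem, $v - 1$ is a root of $T^n + z_1 T^{n-1} + \dots + z_n$. Therefore $v$ is formally unipotent in $M_n(A'_K)$.
By Part 2 of Proposition \ref{logprop}, there is a unique
\begin{equation*}
\xi \in \mathfrak{g} \otimes_R A'_K \quad \mbox{such that} \quad d\rho(\xi) = \log v.
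\end{equation*}
We claim that $\xi \in \mathfrak{g} \otimes_R A'$. By Part 1 of the same proposition, $\log v$ is a polynomial in $v$ with coefficients in $\hL$.
Its $i$-th block $d\rho_i(\xi)$ is the same polynomial in $v_i$, and so has entries in $A'_i$. Since $\rho_i$ is a closed embedding,
$d\rho_i : \mathfrak{g} \otimes_R R_i \to M_{n_i}(R_i)$ is dual to a surjection onto the projective module $\omega \otimes_R R_i$. It therefore has an $R_i$-linear
retraction, and $\xi \in \mathfrak{g} \otimes_R A'_i$. The claim now follows from \eqref{primeint}. Thus
\begin{equation*}
\ell(\xi) \in A' \quad \mbox{for every } \ell \in \omega = \mathfrak{g}^*.
\end{equation*}

By Lemma \ref{charpoly}, $j(c_i) \in \omega$. So the composite $\Lambda \to A \to R \oplus \omega$ factors through $\Lambda/(z_1, \dots, z_n)^2 = \hL/\mathfrak{a}^2$.
It follows that $j$ extends to a map $j' : A' \to R \oplus \omega$ of $\hL$-algebras \emph{which has the same image as $j$}. It suffices to prove $j'(\ell(\xi)) = \ell$.

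We may check this after tensoring with $K$. Let $\theta \in \mathfrak{g} \otimes_R \omega$ be the canonical element. By the definition of $d\rho$ we have
$j'(v) = 1 + d\rho(\theta)$, and $d\rho(\theta)^2 = 0$. By Part 1 of Proposition \ref{logprop},
\begin{equation*}
d\rho(j'(\xi)) = j'(\log v) = \log\big(1 + d\rho(\theta)\big) = d\rho(\theta).
\end{equation*}
Hence $j'(\xi) = \theta$, and $j'(\ell(\xi)) = \ell(\theta) = \ell$.
\end{proof}

\subsection{}\label{normalproofs}
\emph{Proof of Theorem \ref{groupspace}.}
We show that the differentials $df$, $f \in A$, generate $\Omega^1_{X/R}$. Let $\Spec C \to X$ be \'etale, and let $\sigma$ be the corresponding section of $X_C$ over $C$.
As $C$ is flat over $R$, the ring of global functions on $X_C$ is $A \otimes_R C$. By Proposition \ref{jets}, the differentials of these functions generate
$e^*\Omega^1_{X_C/C}$. Translation by $\sigma$ is a $C$-automorphism of $X_C$, so they also generate $\sigma^*\Omega^1_{X_C/C}$. This module is the restriction of
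$\Omega^1_{X/R}$ to $\Spec C$. Since the relative differential is $C$-linear, the assertion follows.

As $X$ is quasi-compact, finitely many differentials $df_1, \dots, df_N$ generate $\Omega^1_{X/R}$. The morphism $(f_1, \dots, f_N) : X \to \mathbb{A}^N_R$ is then unramified.
It is also separated and of finite type. By Part 1 of Theorem \ref{spaces} it is quasi-affine, so $X$ is a quasi-affine scheme. \qed

\medskip
\noindent
\emph{Proof of Theorem \ref{normalthm}.}
By Section \ref{sec-quot}, $X = G/H$ is a smooth separated group algebraic space of finite presentation. Its fibres are quotients of affine algebraic groups by
normal subgroups, so they are affine. Both assertions are local on $S$, and the second one follows at once from Theorem \ref{groupspace}.

For the first, we may assume $S = \Spec R$. By \cite{ega}, \S\S 8, 11 and 17.7, the pair $H \subseteq G$ descends, together with all our hypotheses, to a finitely generated
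$\QQ$-subalgebra of $R$. So we may assume that $R$ is finitely generated. The normalization $S'$ of $S_{red}$ is then finite and surjective over $S$.
By Theorem \ref{groupspace}, applied to the connected components of $S'$, the space $X_{S'}$ is a quasi-affine scheme. Since $X_{S'} \to X$ is finite and surjective,
$X$ is a scheme by Part 2 of Theorem \ref{spaces}. \qed

\medskip
The device of an intermediate subgroup, used in \cite{mz}, Remark 9.11, extends the result to some subgroups which are not normal.

\begin{corollary}\label{cor-chain}
Let $S$ be a normal, locally Noetherian $\QQ$-scheme. Let $H \subseteq N \subseteq G$ be flat closed subgroups such that $N$ is affine over $S$ and $H$ is normal in $N$.
Then $G/H \to G/N$ is quasi-affine. In particular, $G/H$ is a scheme if $G/N$ is.
\end{corollary}

\begin{proof}
By Cartier's theorem $N$ is smooth. The base change of $G/H \to G/N$ along the fppf covering $G \to G/N$ is the projection $G \times_S (N/H) \to G$, which is quasi-affine by
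Theorem \ref{normalthm}. Being quasi-affine is fppf local on the target.
\end{proof}

\section{Logarithm technique}\label{sec-log}

It remains to prove Proposition \ref{logprop}. The argument adapts the classical proof that the logarithm of a unipotent element of an algebraic group lies in
its Lie algebra. The ring $B$ carries no topology, so all limits are taken inside finite $\hL$-algebras.

\begin{proof}[Proof of Part 1]
By the Artin--Rees Lemma, the submodule $\hL[v]$ of $F$ is closed, and the topology induced on it is its own $\mathfrak{a}$-adic topology. Hence $\log v$ is
the sum of the logarithmic series in $\hL[v]$, and this description does not involve $F$. If $\phi$ is a homomorphism of $\hL$-algebras, then the subalgebra $\phi(F)$ shows that
$\phi(v)$ is formally unipotent. The map $F \to \phi(F)$ is $\mathfrak{a}$-adically continuous, so $\phi(\log v) = \log \phi(v)$.
\end{proof}

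\begin{lemma}\label{additive}
If $v$ and $v'$ are commuting formally unipotent elements, then $vv'$ is formally unipotent, and $\log(vv') = \log v + \log v'$.
\end{lemma}

\begin{proof}
The algebra $F = \hL[v, v']$ is commutative and finite over $\hL$. The powers of $v - 1$ and of $v' - 1$ tend to zero in it, so these elements, and with them $vv' - 1$,
are nilpotent modulo $\mathfrak{a}F$. We may therefore substitute $v-1$ and $v'-1$ into the power series identity $\log((1+s)(1+s')) = \log(1+s) + \log(1+s')$.
\end{proof}

\begin{proof}[Proof of Part 2]
Consider the finite-dimensional representations $(V, \tau)$ of $GL_{n,K}$ such that $\tau(v)$ is formally unipotent in $\mathrm{End}_B(V \otimes_K B)$ and
\begin{equation}\label{logtau}
\log \tau(v) = d\tau(\log v).
\end{equation}
They include the trivial and the standard representations, and they are closed under direct sums. They are closed under tensor products by Lemma \ref{additive}, applied to
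$\tau(v) \otimes 1$ and $1 \otimes \tau'(v)$. They are also closed under quotients. Indeed, the endomorphisms which preserve a given submodule form a $\hL$-algebra mapping to the
endomorphisms of the quotient, and we can apply Part 1.

Let $I$ be the ideal of those polynomial functions on $M_{n,K}$ which vanish on $\Gamma$. Let $V$ be the space of polynomial functions of degree at most $m$, where $m$ is so large that
$W = V \cap I$ generates $I$. Let $\tau$ be the action of $GL_{n,K}$ on $V$ by right translation. The linear functions form $n$ copies of the standard representation, so $V$ is a quotient of a
direct sum of tensor powers of the latter. Hence \eqref{logtau} holds for $V$.

The subspace $W$ is stable under $\Gamma$, so $\tau(v)$ preserves $W \otimes_K B$. By Part 1, $\log \tau(v)$ is a polynomial in $\tau(v)$. Therefore $d\tau(\log v)$ preserves $W \otimes_K B$ as well.
All elements of $W \otimes_K B$ vanish at the identity matrix, and so
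\begin{equation*}
(df)_1(\log v) = \big(d\tau(\log v) f\big)(1) = 0 \quad \mbox{for all } f \in W.
\end{equation*}
These are the equations of $\Lie(\Gamma) \otimes_K B$ in $M_n(B)$.
\end{proof}

\end{document}
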